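\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ch}{char}

\title[Explicit locally reducible polynomials]
{Explicit irreducible polynomials which are reducible over every completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R09, 11S05, 12E05}

\begin{document}

\begin{abstract}
Guralnick, Schacher and Sonn proved that a global field has an irreducible
polynomial of degree $n$ which factors over every completion exactly when
$n$ is composite. We give a short, explicit proof. Over $\QQ$, for composite
$n>4$, one may take $r(x^r-1)^{n/r}+\ell x^r$, where $r$ is the least prime
factor of $n$ and $\ell$ is any other prime.
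\end{abstract}

\maketitle

\section{Introduction}

The polynomial $x^4+1$, the best known of Hilbert's examples, is irreducible
over $\QQ$ and yet factors modulo every prime $p$. This is usually explained
by its Galois group, but it can also be explained by a norm. Either $y^2+1$
already factors mod $p$, or its roots are elements of norm $1$ in
$\FF_{p^2}$. Such elements are squares, so $x^4+1$ has a root in $\FF_{p^2}$.
We will see that this explanation extends to every composite degree.

Brandl \cite{Br} showed that the mod $p$ phenomenon occurs in all composite
degrees. Guralnick, Schacher and Sonn \cite{GSS} proved the following
stronger theorem: \emph{over any global field $F$, there is an irreducible
polynomial of degree $n$ which is reducible over every completion of $F$ if
and only if $n$ is composite.} The difficulty is existence, and above all the
control of ramified primes. Their proof realizes suitable groups as Galois
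groups with small decomposition groups. It has two cases over $\QQ$ and four
more over function fields, and draws on Saltman's generic extensions,
Chebotarev's theorem, ray class fields and embedding problems. We know of no
other proof of the full theorem.

Here we simply write the polynomial down. Let $n=rm>4$ be composite, with $r$
its least prime factor, and put
\begin{equation}\label{eq:f}
f(x)=\varphi(x)^m+a\varphi(x)+a,\qquad
\varphi(x)=\begin{cases}x^r-1&\text{if }\ch F\ne r,\\
x^r-x&\text{if }\ch F=r.\end{cases}
\end{equation}
Then $f$ has the required properties whenever $a\in F$ has a simple zero, a
simple pole and, if $F$ is a number field, a pole at each prime above $r$.
Degree $4$ is handled by a pair of explicit quadratics. Beyond basic facts on
finite fields and valuations, the existence proof uses only Eisenstein's
criterion, weak approximation and Hensel's lemma. No Galois group has to be
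realized. Chebotarev's theorem appears only in the easy converse.

Norms have been used in this way before. Jones \cite{Jo} used them to find
irreducible iterates of quadratic polynomials which are reducible mod every
prime, and Hindes et al.\ \cite{H} did the same for compositions of
polynomials $x^2+c$, or of polynomials $x^3+c$. Those results concern
reducibility mod $p$ in degrees which are powers of $2$ or $3$. Two
observations take us further. Choosing the \emph{least} prime factor of $n$
makes the norm argument work in every composite degree. And the trinomial
$y^m+ay+a$, which supplies the right norm and trace, is well known to have
few repeated roots; this takes care of the ramified primes.

\section{Reducibility mod $p$}

For composite $n$ we always write $n=rm$, with $r$ the least prime factor of
$n$. Every prime factor of $m$ is at least $r$, so $\gcd(m,r-1)=1$. Also
$m\ge3$ unless $n=4$. Given an element $a$ of a field, put
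\[
g(y)=y^m+ay+a.
\]
The following lemma is a special case of classical facts on composite
polynomials over finite fields, associated with Serret and Varshamov (see
\cite[Chapter 3]{LN}).

\begin{lemma}\label{finite}
Let $k$ be a finite field and $a\in k$. Suppose $g$ is irreducible over $k$,
and let $\eta$ be a root of $g$. Then $x^r-1=\eta$ has a solution in
$k(\eta)$. If $\ch k=r$ and $n>4$, so does $x^r-x=\eta$.
\end{lemma}

\begin{proof}
Let $q=|k|$. The norm of $1+\eta$ down to $k$ is
$N(1+\eta)=(-1)^mg(-1)=1$. If $r\nmid q^m-1$, every element of $k(\eta)$ is
an $r$th power. Otherwise the order of $q$ mod $r$ divides $\gcd(m,r-1)=1$.
Thus $r\mid q-1$ and
\[
(1+\eta)^{(q^m-1)/r}=N(1+\eta)^{(q-1)/r}=1,
\]
so again $1+\eta$ is an $r$th power.

If $n>4$, then $g$ has no term $y^{m-1}$, so $\eta$ has trace $0$ down to
$k$, hence down to the prime field. The second assertion is now the additive
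form of Hilbert's Theorem 90 for $k(\eta)/\FF_r$.
\end{proof}

This already gives Brandl's theorem, in explicit form.

\begin{theorem}\label{modp}
Let $n$ be composite and $a\in\ZZ$. Then $f(x)=(x^r-1)^m+ax^r$ is reducible
mod every prime $p$. For $a=r$ it is irreducible over $\QQ$.
\end{theorem}

\begin{proof}
We have $f(x)=g(x^r-1)$. If $g$ factors mod $p$, so does $f$. If not, $f$ has
a root in $\FF_{p^m}$ by Lemma~\ref{finite}, and $m<n$. For $a=r$ we have
$f(x+1)\equiv x^n \pmod r$ and $f(1)=r$, so $f(x+1)$ is Eisenstein.
\end{proof}

For $n=4$ and $a=2$ this is $x^4+1$. We also see that $(x^r-1)^m+tx^r$ is
irreducible in $\ZZ[t,x]$, while all its specializations at integers $t$ are
reducible mod all primes.

\section{$p$-adic reducibility}

It costs nothing to work over an arbitrary global field $F$. For a
nonarchimedean prime $\fp$ of $F$, let $v_\fp$ be its valuation, with value
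group $\ZZ$, and let $F_\fp$ be the completion. A bar denotes reduction mod
$\fp$. We use both usual forms of Hensel's lemma for a polynomial $h$ with
integral coefficients in $F_\fp$. A simple root of $\bar h$ in the residue
field lifts to a root of $h$; and if $h$ is monic, a factorization of
$\bar h$ into two coprime monic factors lifts to a factorization of $h$ with
the same degrees.

\begin{lemma}\label{main}
Let $n>4$ be composite, and let $a\in F^*$ satisfy
\begin{enumerate}
\item[1)] $v_{\fp_0}(a)=1$ for some prime $\fp_0$,
\item[2)] $v_\fq(a)=-1$ for some prime $\fq$,
\item[3)] if $F$ is a number field, $v_\fp(a)<0$ for all $\fp$ dividing $r$.
\end{enumerate}
Then the polynomial $f(x)=g(\varphi(x))$ of \eqref{eq:f} is irreducible over
$F$ and reducible over every completion of $F$.
\end{lemma}

\begin{proof}
Extend $v_\fq$ to a valuation $w$ of an algebraic closure of $F$. The roots
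of $g$ have product $\pm a$, so one of them, $\eta$, has $w(\eta)<0$. Choose
$\theta$ with $\varphi(\theta)=\eta$; it is a root of $f$. The equations
$\eta^m=-a(\eta+1)$ and $\varphi(\theta)=\eta$ give
\[
w(\eta)=-\frac1{m-1},\qquad w(\theta)=\frac{w(\eta)}r.
\]
By 1), $g$ is Eisenstein, so $[F(\eta):F]=m$. The ramification index of $w$
in $F(\eta)/F$ is a multiple of $m-1$ and is at most $m$. As $m\ge3$, it
equals $m-1$, so $w(\eta)$ generates the value group of $F(\eta)$. Hence
$[F(\theta):F(\eta)]\ge r$. Thus $[F(\theta):F]\ge n$ and $f$ is irreducible.

Since $n>2$, $f$ is reducible over the archimedean completions. Let $\fp$ be
a nonarchimedean prime, with residue field $k$.

\smallskip
\emph{Case 1.} $v_\fp(a)<0$. Then $a^{-1}g(y)$ reduces to $y+1$. By Hensel's
lemma $g$ has a root $c\in F_\fp$, and $\varphi(x)-c$ is a proper factor of
$f$.

\smallskip
\emph{Case 2.} $v_\fp(a)\ge0$. By Hensel's lemma it suffices to show that
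$\bar f$ has two distinct monic irreducible factors. Note that if
$\varphi=x^r-1$, then $\ch k\ne r$, by 3) and the definition of $\varphi$.

If $\bar a=0$, then $\bar f=\bar\varphi^{\,m}$. We are done, since
$\bar\varphi$ has degree $r\ge2$ and has $1$ as a simple root.

Suppose $\bar a\neq0$. If $\bar g$ has two coprime nonconstant factors, so
does $\bar f$. We may therefore assume $\bar g=h^e$ with $h$ irreducible.
Then $h^{e-1}$ divides
\[
m\bar g(y)-y\bar g'(y)=\bar a\bigl((m-1)y+m\bigr),
\]
a nonzero polynomial of degree at most $1$. If $e\ge2$, then
$\deg h^{e-1}\ge m/2>1$, which is impossible. So $\bar g$ is irreducible. By
Lemma~\ref{finite}, $\bar f$ has a root $\xi$ of degree at most $m<n$ over
$k$. This root is simple. Indeed $\bar g$ is separable, and
$\bar\varphi'(\xi)$ is either $-1$ or $r\xi^{r-1}$, where in the second case
$\xi\ne0$ because $\bar f(0)=\bar g(-1)=\pm1$. So the minimal polynomial of
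$\xi$ is a proper factor of $\bar f$ occurring only once, and $\bar f$ has
another irreducible factor.
\end{proof}

\begin{theorem}\label{padic}
Let $n>4$ be composite and let $\ell\ne r$ be a prime. Then
\[
r(x^r-1)^m+\ell x^r
\]
is irreducible over $\QQ$ and reducible over every $\QQ_p$.
\end{theorem}

\begin{proof}
Take $a=\ell/r$ in Lemma~\ref{main}.
\end{proof}

For example, $2(x^2-1)^3+3x^2$ serves in degree $6$, and $3(x^3-1)^5+2x^3$ in
degree $15$. Replacing $x$ by $x/r$ and clearing denominators gives monic
examples in $\ZZ[x]$, namely $(x^r-r^r)^m+\ell r^{n-r-1}x^r$. In degree $4$
one has the familiar field $\QQ(\sqrt2,\sqrt{17})$, defined by
$x^4-38x^2+225$; one of $2$, $17$, $34$ is a square in each $\QQ_p$. This
field is the instance $a=1/2$ of Case 2 below.

\section{Global fields}

We first recall, essentially as in \cite{GSS}, why the degree has to be
composite. Degree $1$ is trivial, so let $f\in F[x]$ be monic and irreducible
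of prime degree $n$. If $f$ is separable, its Galois group has order
divisible by $n$ and so contains an $n$-cycle. By Chebotarev's theorem
\cite[Chapter 6]{FJ}, every element of the Galois group generates a
decomposition group above some prime $\fp$. For the $n$-cycle, this says that
$f$ is irreducible over $F_\fp$. If $f$ is inseparable, then $f=x^p-c$ with
$p=\ch F$ and $c\notin F^p$. Since $[F:F^p]=p$, we have $F=F^p(c)$. Were $f$
reducible over some $F_\fp$, then $c$, and with it every element of $F$,
would be a $p$th power in $F_\fp$. But $F$ has elements of valuation $1$.

It remains to prove existence.

\begin{theorem}\label{global}
Let $F$ be a global field and let $n$ be composite. Then some separable
irreducible polynomial of degree $n$ over $F$ is reducible over every
completion of $F$.
\end{theorem}

\begin{proof}
Fix distinct nonarchimedean primes $\fp_0$ and $\fq$, not dividing $r$ if $F$
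is a number field.

\smallskip
\emph{Case 1.} $n>4$. By weak approximation some $a\in F^*$ satisfies 1), 2)
and 3), and Lemma~\ref{main} applies. The polynomial $f$ is separable because
$f'=g'(\varphi)\varphi'\ne0$.

\smallskip
\emph{Case 2.} $n=4$. We use two quadratic extensions, each split where the
other ramifies. This idea is used in \cite{GSS}, following Kisilevsky and
Sonn \cite{KS}, and in characteristic $2$ our pair is essentially the one in
\cite{GSS}. Put
\[
h_1(x)=x^2+ax-1,\qquad
h_2(x)=\begin{cases}x^2-a&\text{if }\ch F\ne2,\\
x^2-x-a&\text{if }\ch F=2.\end{cases}
\]
Let $k_0$ be the residue field at $\fp_0$. By counting, the map
$c\mapsto c^{-1}-c$ from $k_0^*$ to $k_0$ is not onto. By weak approximation
choose $a$ satisfying 2) and 3), integral at $\fp_0$, with residue outside
the image of this map. Then $h_1$ has no root mod $\fp_0$, so it is
irreducible over $F$.

If $v_\fp(a)<0$, then $a^{-1}h_1$ reduces to $x$, so $h_1$ splits over
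$F_\fp$. In particular $h_1$ splits over $F_\fq$. But $h_2$ has no root
there, as such a root would have valuation $-1/2$. Hence the splitting field
$L$ of $h_1h_2$ has degree $4$ over $F$. Both quadratics are separable, so
$L/F$ has a primitive element; let $f$ be its minimal polynomial.

It suffices to show that for each $\fp$, $h_1h_2$ splits over an extension of
$F_\fp$ of degree at most $2$, since $f$ then has a root in that extension.
This is clear if $\fp$ is archimedean or if one $h_i$ splits over $F_\fp$. So
assume $v_\fp(a)\ge0$. By 3), the residue field $k$ has characteristic $2$
only if $F$ does. If $\bar h_1$ and $\bar h_2$ are separable, then $h_1$ and
$h_2$ split over the unramified quadratic extension of $F_\fp$. If $\bar h_2$
has a double root, then $\ch k\neq2$ and $\bar a=0$, so $1$ is a simple root
of $\bar h_1$. If $\bar h_1$ has a double root, then $\bar a^2+4=0$, so
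$\bar h_2$ has a simple root in $k$, namely $1+\bar a/2$ if $\ch k\ne2$ and
$0$ if $\ch k=2$. In these last two situations one $h_i$ splits over $F_\fp$,
by Hensel's lemma.
\end{proof}

\end{document}
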